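\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Surface Groups are Easily Made Faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of DeBlois and Kent that every representation of a closed orientable hyperbolic surface group into $\PSL_2(\mathbb{R})$ or $\PSL_2(\mathbb{C})$ is a limit of faithful ones. The proof uses no hyperbolic geometry and no information about the components of the representation variety. It also applies to $\PGL_2(\mathbb{R})$, $\mathrm{SO}(3)$, and $\PGL_2$ of a $p$--adic field.
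\end{abstract}

\section{Introduction}

Fix $g \geq 2$, write $[x,y]=xyx^{-1}y^{-1}$, and consider the surface group
\[
\pi=\langle\, a_1,b_1,\dots,a_g,b_g \mid [a_1,b_1]\cdots[a_g,b_g]=1 \,\rangle .
\]
For a Lie group $G$, evaluation on the generators embeds $\Hom(\pi,G)$ in $G^{2g}$, and the subspace topology is the \textit{classical topology}. Let $\K$ be $\mathbb{R}$ or $\mathbb{C}$. Our subject is the following theorem, which settled a question of Goldman.

\begin{thm}[DeBlois--Kent \cite{dk}]\label{main}
Every representation $\pi\to\PSL_2(\K)$ is a limit, in the classical topology, of faithful representations $\pi\to\PSL_2(\K)$.
\end{thm}

The proof in \cite{dk} rests on Goldman's theorem that the representation variety has exactly two irreducible components \cite{gold1,gold3}. Over $\mathbb{R}$ it also needs the density of smooth points and a lemma on real varieties. Fuchsian representations take care of one component. In the other, each nontrivial element is made to survive a representation of Euler number $3-2g$, by means of a long separating geodesic and theorems of Maskit and Hempel on normal closures of powers of simple loops.

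We use none of this. We start from an arbitrary representation and perturb it twice. Apart from linear algebra, the tools are the implicit function theorem, the Baire Category Theorem, and textbook facts about free groups and amalgams.

It is convenient to work in $\PGL_2(\K)$. The subgroup $\PSL_2(\K)$ is open, so $\Hom(\pi,\PSL_2(\K))$ is open in $\Hom(\pi,\PGL_2(\K))$, and it suffices to prove density in the larger space. Put
\[
F=\langle a_1,b_1\rangle,\qquad F'=\langle a_2,b_2,\dots,a_g,b_g\rangle,\qquad \gamma=[a_1,b_1],\qquad C=\langle\gamma\rangle .
\]
The groups $F$ and $F'$ are free on the listed generators, and $\pi=F*_C F'$. The first perturbation is provided by

\begin{thm}\label{tool}
The representations that are faithful on both $F$ and $F'$ are dense in $\Hom(\pi,\PGL_2(\K))$.
\end{thm}

The second perturbation is a twist along $\gamma$. The idea of making an amalgam faithful by twisting goes back to Baumslag \cite{baum} and Shalen \cite[Proposition 1.3]{shal}, and it is used in \cite{dk}. Breuillard, Gelander, Souto and Storm \cite{bgss} combine it with Baire's theorem to construct dense surface subgroups, and Funar and Wolff \cite{fw} credit those authors with an independent proof of Theorem \ref{main}. The statement closest to our twisting step is the Amalgamated Pulling-Apart Lemma of Kim, Koberda and Mj \cite{kkm}, who note that their work does not recover Theorem \ref{main}, as that theorem concerns all components. Theorem \ref{tool} is what lets the twist reach them all.

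Two ingredients of Theorem \ref{tool} are also known. Lemma \ref{absorb} is a case of Goldman's rank computation \cite[Proposition 3.7]{gold2}; see Cooper and Manning \cite{cm} for a similar use of a single handle. The argument that generic matrices generate a free group is Epstein's \cite{eps}. We prove each of these steps in the form we need. Our contribution is to show that, together with the explicit deformation in Lemma \ref{noncomm}, they replace the global theory.

Sections 2 and 3 contain the whole proof. Section 4 records some other groups to which it applies.

\section{Proof of Theorem \ref{tool}}

We use two elementary facts repeatedly.
\begin{itemize}
\item[(a)] A nonzero polynomial on $\K^n$ is nonzero on an open dense set.
\item[(b)] The matrices commuting with a nonscalar $2\times2$ matrix $W$ are those in $\K I+\K W$. In particular, they commute with one another.
\end{itemize}

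Let
\[
R=\{\,(A_1,B_1,\dots,A_g,B_g)\in\GL_2(\K)^{2g} \mid [A_1,B_1]\cdots[A_g,B_g]=\pm I\,\}.
\]
Commutators have determinant one, so a product of commutators is scalar exactly when it is $\pm I$. Projectivization therefore maps $R$ continuously onto $\Hom(\pi,\PGL_2(\K))$, and we may work in $R$. Call $(A_i,B_i)$ the $i$th \textit{pair} of a point of $R$, and let $p_i\co R\to\GL_2(\K)^{2g-2}$ be the map that forgets it.

A noncommuting pair can absorb any small change in the other pairs:

\begin{lem}\label{absorb}
If the $i$th pair of $r\in R$ does not commute, then $p_i$ takes every neighborhood of $r$ in $R$ to a neighborhood of $p_i(r)$ in $\GL_2(\K)^{2g-2}$.
\end{lem}

\begin{proof}
Let $(A,B)$ be the pair. For any $2\times 2$ matrices $X$ and $Y$, the derivative of $[A(I+tX),B(I+tY)]$ at $t=0$ is $AB\,D(X,Y)\,A^{-1}B^{-1}$, where
\[
D(X,Y)=B^{-1}XB-X+Y-A^{-1}YA .
\]
The form $(X,Y)\mapsto\tr(XY)$ is nondegenerate, and
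\[
\tr\big(W D(X,Y)\big)=\tr\big((BWB^{-1}-W)X\big)+\tr\big((W-AWA^{-1})Y\big).
\]
So $W$ is orthogonal to the image of $D$ if and only if it commutes with both $A$ and $B$. By (b), this means that $W$ is scalar. Hence $D$ has rank three, and the commutator map $\GL_2(\K)^2\to\SL_2(\K)$ is a submersion at $(A,B)$. By the implicit function theorem it has a continuous local section through $(A,B)$.

The equation defining $R$, taken with the sign it has at $r$, expresses $[A_i,B_i]$ as a continuous $\SL_2(\K)$--valued function of the other pairs. Composing this function with the section gives a continuous local section of $p_i$ through $r$.
\end{proof}

\begin{lem}\label{noncomm}
Every nonempty open set $\Omega\subset R$ contains a point at which no pair commutes.
\end{lem}

\begin{proof}
It is enough to find a point of $\Omega$ with one noncommuting pair. Indeed, that pair stays noncommuting nearby, and Lemma \ref{absorb} and (a) let us make all the others noncommuting too.

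So take a point of $\Omega$, and suppose that all of its pairs commute. By (b), for $i=1,2$ there are a matrix $X_i$ and scalars $\alpha_i,\alpha_i',\beta_i,\beta_i'$ with
\[
A_i=\alpha_i I+\alpha_i'X_i,\qquad B_i=\beta_i I+\beta_i'X_i .
\]
Small changes of the $X_i$ and of the scalars keep the pairs commuting, and so keep us in $\Omega$. Since
\[
B_1A_2-A_2B_1=\beta_1'\alpha_2'\,(X_1X_2-X_2X_1),
\]
we may assume by (a) that $B_1$ does not commute with $A_2$.

Let $M=B_1^{-1}A_2$ and $Z=I+tM$, where $t$ is small and nonzero. Then $Z$ commutes with $M$ but not with $B_1$. We have
\begin{align*}
[ZA_1,B_1]\,[A_2,ZB_2]
&= ZA_1B_1A_1^{-1}\,(Z^{-1}MZ)\,B_2A_2^{-1}B_2^{-1}Z^{-1}\\
&= Z\,[A_1,B_1]\,[A_2,B_2]\,Z^{-1}=I .
\end{align*}
Replacing $A_1$ by $ZA_1$ and $B_2$ by $ZB_2$ thus gives another point of $\Omega$. Its first pair $(ZA_1,B_1)$ does not commute, because $B_1$ commutes with $A_1$ and not with $Z$.
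\end{proof}

Now let $u$ be a nontrivial element of $F$ or of $F'$, and let $R_u\subset R$ be the closed set of points whose representations kill $u$. The element $u$ is a nonempty reduced word in the generators that, for some $i$, involves neither $a_i$ nor $b_i$.

Suppose that $R_u$ has nonempty interior. By Lemmas \ref{noncomm} and \ref{absorb}, the word $u$ takes scalar values on a nonempty open subset of $\GL_2(\K)^{2g-2}$. Taking a scalar value is a polynomial condition on the matrix entries, as one sees by replacing inverses with adjugates. By (a), the word takes scalar values on all of $\GL_2(\K)^{2g-2}$. This is impossible, since $\PSL_2(\mathbb{Z})$ contains free groups of every finite rank.

So each $R_u$ is nowhere dense. As $R$ is locally compact and Hausdorff, Baire's theorem shows that the complement of their union is dense. \qed

\section{Proof of Theorem \ref{main}}

By Theorem \ref{tool}, we need only approximate a representation $\phi\co\pi\to\PGL_2(\K)$ that is faithful on $F$ and on $F'$. The commutator $\phi(\gamma)$ is nontrivial, so it is represented by a nonscalar matrix $\Gamma\in\SL_2(\K)$. An \textit{eigenline} will mean a $\Gamma$--invariant one-dimensional subspace of $\mathbb{C}^2$, even when $\K=\mathbb{R}$.

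\begin{lem}\label{lines}
If $u$ lies in $F-C$ or in $F'-C$, then $\phi(u)$ takes no eigenline to an eigenline.
\end{lem}

\begin{proof}
In both $F$ and $F'$, the element $\gamma$ is a cyclically reduced word with no repeated letter (counting $x$ and $x^{-1}$ as different letters), so it is not a proper power. Solvable subgroups of free groups are cyclic. Hence $C$ is the only solvable subgroup of either factor that contains $\gamma$.

Suppose that $u$ lies in one of the factors and that $\phi(u)L=L'$ for eigenlines $L$ and $L'$. Then $\phi(\gamma)$ and $\phi(u\gamma u^{-1})$ both preserve $L'$. The stabilizer of a line is solvable and $\phi$ is faithful on the factor, so $\langle\gamma,u\gamma u^{-1}\rangle$ is solvable. Thus $uCu^{-1}\subset C$. The same argument applies to $u^{-1}$, so $u$ normalizes $C$. Then $\langle\gamma,u\rangle$ is solvable, and $u\in C$.
\end{proof}

Put
\[
Z_t=I+t\Gamma,\qquad Z_t'=I+t\Gamma^{-1},\qquad d(t)=1+t\tr\Gamma+t^2 .
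\]
Then $Z_tZ_t'=d(t)I$ and $\det Z_t=\det Z_t'=d(t)$. Since $Z_t$ commutes with $\Gamma$, each $t\in\K$ with $d(t)\neq0$ gives a representation $\phi_t\co\pi\to\PGL_2(\K)$ with
\[
\phi_t|_F=Z_t\,(\phi|_F)\,Z_t^{-1}\qquad\mbox{and}\qquad\phi_t|_{F'}=\phi|_{F'} .
\]
It depends continuously on $t$, and $\phi_0=\phi$.

\begin{lem}\label{twist}
Each nontrivial $w\in\pi$ is killed by $\phi_t$ for only finitely many $t$.
\end{lem}

\begin{proof}
If $w$ is conjugate into $F$ or $F'$, then no $\phi_t$ kills it. Otherwise, after conjugating, we have $w=u_1v_1\cdots u_nv_n$ with $n\geq1$, $u_j\in F-C$ and $v_j\in F'-C$. Choose matrices $U_j$ and $V_j$ representing $\phi(u_j)$ and $\phi(v_j)$. Then $\phi_t(w)$ is represented by
\[
P(t)=(Z_tU_1Z_t'V_1)\cdots(Z_tU_nZ_t'V_n),
\]
whose entries are polynomials in $t$. Suppose that $P(t)$ is scalar for infinitely many $t$, and hence for all $t\in\mathbb{C}$. Let $s\in\mathbb{C}$ be a root of $d$. Then $P(s)$ is both scalar and singular, so $P(s)=0$.

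The matrices $Z_s$ and $Z_s'$ are singular, and they are nonzero because $\Gamma$ is not scalar. They commute with $\Gamma$, so their kernels and images are eigenlines. Each of them therefore maps any line that is not an eigenline onto an eigenline.

Now start with an eigenline $L$ and apply the factors of $P(s)$ from right to left. By Lemma \ref{lines}, each $V_j$ or $U_j$ takes the current eigenline to a line that is not an eigenline, and the next factor, $Z_s'$ or $Z_s$, takes that line onto an eigenline again. So $P(s)L$ is a line, which contradicts $P(s)=0$.
\end{proof}

Since $\pi$ is countable, $\phi_t$ is faithful for all but countably many $t\in\K$. In particular, it is faithful for values of $t$ arbitrarily close to $0$. \qed

\begin{remark}
Faithfulness is a countable intersection of open conditions, so the faithful representations form a dense $G_\delta$. The Euler number and the second Stiefel--Whitney class are locally constant, so the same holds in each of their level sets.
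\end{remark}

\section{Other Lie Groups}

The proof has already covered $\PGL_2(\mathbb{R})$. It uses so little about real and complex matrices that it also gives

\begin{thm}
Let $G$ be $\mathrm{SO}(3)$, or $\PGL_2(k)$ for a finite extension $k$ of $\mathbb{Q}_p$. Then the faithful representations are dense in $\Hom(\pi,G)$.
\end{thm}

\begin{proof}
For $\PGL_2(k)$, read Sections 2 and 3 with $k$ in place of $\K$ and an algebraic closure of $k$ in place of $\mathbb{C}$. The field $k$ is locally compact and contains $\mathbb{Z}$. Its nonempty open sets are uncountable, which gives (a) and the final choice of $t$. Analytic submersions over $k$ have local sections \cite[Part II, Chapter III]{serre}. No other property of the field was used.

For $\mathrm{SO}(3)$, take $\K=\mathbb{R}$ and replace the real $2\times2$ matrices by the quaternion algebra $H$, realized as the real span of $\mathrm{SU}(2)$. The groups $\GL_2$, $\SL_2$ and $\PGL_2$ become $H^\times$, $\mathrm{SU}(2)$ and $H^\times/\mathbb{R}^\times=\mathrm{SO}(3)$. The algebra $H$ is four-dimensional and closed under adjugates, its trace form is real and nondegenerate, and it satisfies (b). Finally, $\mathrm{SO}(3)$ contains free groups of every finite rank (see \cite{eps}), and these take the place of the free subgroups of $\PSL_2(\mathbb{Z})$. With these substitutions, Sections 2 and 3 apply word for word.
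\end{proof}

\end{document}
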